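# Exponentially Long-Lived Fluctuation-Induced Multistability in Cavity-Matter Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that fluctuation-induced bistability occurs in the exact Lindblad dynamics of interacting spins, fermions and bosons coupled to a lossy cavity. At strong interaction, two self-organized phases unrelated by symmetry coexist for every light-matter coupling above a threshold. Both survive for a time exponential in the number of sites $V$. The proof requires tunneling that is polynomially small in $V$ and covers two settings. On Bethe-type lattices with a weak static potential, photon loss is the only dissipation. On hypercubic lattices of any dimension, a weak mixing of degenerate configurations is added. In the second setting, bosons at filling $\bar n$ have at least $\lfloor \bar n/2\rfloor+1$ coexisting phases, so the number of phases is unbounded.

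---

A lattice gas in a pumped optical cavity can order into a density wave that scatters light into the cavity mode [1,2]. Mean-field theory does not fix the state reached at long times, because every self-consistent eigenstate is stationary. The selection is made by fluctuations of the light-matter coupling [3].

Tolle *et al.* found that these fluctuations can stabilize two different ordered states of fermions, assuming a thermal atomic state [4,5]. Reference [6] extended this fluctuation-induced bistability to spins and bosons and introduced a dressed-state rate equation (DSRE). Simulations of that equation suggested a lifetime exponential in the system size, and exact simulations of short chains showed precursors. The evidence thus rests on a thermal ansatz, on discarding coherences, or on small systems. A later Keldysh study treats free and weakly interacting fermions [7], and exact results on metastability concern other driven-dissipative models [8]. We know of no proof of the effect, even within the DSRE.

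In this work we give a proof for the full master equation at weak tunneling. It goes beyond Ref. [6] in three ways. Both phases are shown to have exponential lifetimes. At strong interaction their coexistence has no upper end in the coupling strength. Finally, arbitrarily many phases can coexist. The common cause is that an interaction resonance can act as a wall that repels the density imbalance from both sides.

*Models and Lindblad equation*— The lattice is bipartite, with $V/2$ even sites, $V/2$ odd sites and fixed coordination number $z$. A site holds $n_j\in\{0,\dots,K\}$ particles, and the conserved filling tends to $\bar n\in(0,K)$. We set $\hbar=1$ and study

$$\partial_t\rho=-i[H,\rho]+\Gamma\big(a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}\big)+\epsilon\,\mathcal M\rho, \tag{1}$$

$$H=UD+JT+\delta a^\dagger a-\frac{g}{\sqrt V}(a+a^\dagger)\Theta. \tag{2}$$

Here $\Theta=\sum_j(-1)^jn_j$, $D=\sum_jn_j(n_j-1)/2$, and $-T$ is the nearest-neighbor hopping. The three models are those of Ref. [6]:

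| | $K$ | hopping | $\ell^+_n$ | $\ell^-_n$ |
|---|---|---|---|---|
| Spins, $n_j=S^z_j+1$ | 2 | $S_j^+S_{j'}^-$ | $1$ | $1$ |
| Fermions, $N_\uparrow=N_\downarrow$ | 2 | $c^\dagger_{j\sigma}c_{j'\sigma}$ | $2-n$ | $n$ |
| Bosons, cutoff $K$ | $\ge2$ | $b^\dagger_jb_{j'}$ | $n+1$ | $n$ |

The $\ell_n^\pm$ are relative weights for adding and removing a particle, with $\ell^+_K=\ell^-_0=0$. For spins, $UD=(U/2)\sum_j(S_j^z)^2$ up to a constant.

We write $\kappa=\Gamma/2$, $\Omega=(\delta^2+\kappa^2)^{1/2}$ and $m=\Theta/V$. An imbalance $m$ produces the sublattice energy offset

$$\omega=Gm,\qquad G=4\delta g^2/\Omega^2. \tag{3}$$

The weak term $\epsilon\mathcal M$ acts on the matter, conserves $\Theta$ and $D$, and resolves their degeneracy. We treat two settings. Each comes with a set of *cells* $x$, with projectors $P_x$ and the average $\mathcal E(X)=\sum_xP_x\operatorname{Tr}(P_xX)/\operatorname{Tr}P_x$.

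**(a) Static potential on a Bethe-type lattice.** Here $K=2$, and the cells are the Fock states. The second singular value of the even-odd adjacency matrix is at most $\lambda z$. Infinite families with $\lambda\le2/\sqrt z$ exist for every $z\ge3$ [9]. We take $\mathcal M\rho=-i[\sum_jv_jn_j,\rho]$ with $v_j\in[0,1]$ and

$$|v_i+v_j-v_{i'}-v_{j'}|\ge V^{-5}\quad\text{unless }\{i,j\}=\{i',j'\}. \tag{4}$$

For fermions the index includes the spin. Independent uniform $v_j$ satisfy Eq. (4) with probability $1-O(1/V)$, by a union bound. In this setting we put $k=7$.

**(b) Mixing on any lattice.** Here $K\ge2$ is arbitrary, and the cells are the joint eigenspaces of $\Theta$ and $D$. The generator $\mathcal M$ has Lindblad form, with Hamiltonian and jump operators that commute with every $P_x$. For some fixed $k$,

$$\|\mathcal M^\dagger\|\le V^k,\qquad\|e^{t\mathcal M^\dagger}-\mathcal E\|\le2e^{-t/V^k}. \tag{5}$$

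The simplest example is the relaxation-time form $\mathcal M=\mathcal E-1$. In contrast to a thermal ansatz, only configurations with equal $\Theta$ and $D$ are mixed.

*Coexistence of phases*— The *densities* are the fractions of each sublattice in each local state. Let $\Lambda$ be a function of the densities with a continuous uniform limit as $V\to\infty$, and put $\mathcal B(b)=\{\Lambda\le b\}$. We say that $\Lambda$ defines a *phase* if $\mathcal B(0)$ has nonempty interior and there are $b,c>0$, independent of $V$, with the following property. Every initial state supported in $\mathcal B(b/2)$ with $\langle a^\dagger a\rangle\le V^2$ obeys

$$\begin{aligned}\operatorname{Prob}_t[\mathcal B(b)]&\ge1-e^{-cV}, &0&\le t\le e^{cV},\\ \operatorname{Prob}_t[\mathcal B(b/4)]&\ge1-e^{-cV}, &V/(cJ^2)&\le t\le e^{cV}.\end{aligned} \tag{6}$$

The second line says that the phase attracts, so the dynamics is not merely frozen. A phase lies in a window of $\omega$ if $\mathcal B(b)$ does.

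**Theorem.** *Fix the model, $\bar n$, and $\delta,\Gamma>0$. There are $U_0$ and $C_0$ such that the following holds for every $U\ge U_0$ and every $g$ with $G\ge C_0U$. Let $V$ be large and, in units of $\delta$,*

$$V^{k+11}J^2\le\epsilon\le V^{-k-5}. \tag{7}$$

*In setting (a), let $\lambda$ be below a positive constant that depends on the fixed parameters but not on $V$.*

*(i) In both settings and for all three models, Eq. (1) has a phase in $0<\omega<U$ and a phase in $\omega>U$.*

*(ii) In setting (b), bosons with a sufficiently large cutoff $K\ge K_0(\bar n)$ have a phase in each window $pU<\omega<(p+1)U$, $p=0,\dots,\lfloor\bar n/2\rfloor$.*

Each phase also has a mirror image at negative $\omega$. Equation (7) allows, for example, $J=V^{-k-12}$ and $\epsilon=J/V$. The added term is then weaker than the tunneling, the attraction time is polynomial, and the lifetime is exponential. In setting (a), the proof also shows that the DSRE of Ref. [6] itself stays in either phase for a time $e^{cV}/J^2$.

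At non-integer filling, zero-temperature mean-field theory with $J\to0$ has none of these phases. To see this, let $m_1$ be the distance from $\bar n$ to the nearest integer. The minimum of $D$ is attained with imbalance $m_1$, so for $\omega>0$ every ground state of $UD-\omega\Theta/2$ has $m\ge m_1$. For large $C_0$, self-consistency gives $\omega>(K-1)U$. Every transfer to the even sublattice then lowers the energy, and maximal imbalance is the only solution with $\omega>0$. The phases constructed below all have $m<m_1$.

*Resonances as walls*— A hop from an odd to an even site changes $(\Theta,D)$ by $(2,q)$. We call this channel $q$. It costs the energy $E_q=qU-\omega$, with $\omega$ evaluated midway between the two cells. For a hop of energy cost $E$, the dressed-state rate is $J^2R_{xx'}$, where

$$R_{xx'}=\frac{4g^2\Gamma M_{xx'}}{V}\,\frac{1+O(1/V)}{(E^2+\gamma_0^2)[(E+\delta)^2+\kappa^2]}. \tag{8}$$

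Here $M_{xx'}=\operatorname{Tr}(P_xTP_{x'}T)/\operatorname{Tr}P_x$ and $\gamma_0=4\kappa g^2/(V\Omega^2)$. In setting (a) these are the rates of Ref. [6]; see also Refs. [10,11]. In setting (b) they are averaged over a cell, in the spirit of time-dependent generalized Gibbs ensembles [12].

Let $r(E)=E^{-2}[(E+\delta)^2+\kappa^2]^{-1}$. The bias toward lowering the energy is

$$\phi(E)=\ln\frac{r(-E)}{r(E)}=\ln\frac{(E+\delta)^2+\kappa^2}{(E-\delta)^2+\kappa^2}. \tag{9}$$

This function is odd, has its maximum $\phi_*$ at $E=\Omega$, and decays like $4\delta/E$.

Let $F_q$ and $B_q$ be the total weights $\sum_{x'}M_{xx'}/V$ of forward and backward hops in channel $q$. Consider the product measure with site weights $\exp[\mu n\pm yn/2-un(n-1)/2]$ on the even and odd sublattices. It has $B_q=F_qe^{y-qu}$. Up to the factor $4J^2g^2\Gamma$, the net current is therefore

$$j_q=F_qr(E_q)-B_qr(-E_q)=F_qr(E_q)\big[1-e^{y-qu+\phi(E_q)}\big]. \tag{10}$$

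At $\omega=pU\pm\Omega$, channel $p$ is faster than all others by a factor of order $(U/\Omega)^4$. If $|y-pu|<\phi_*$, it drives $\omega$ away from $pU$ on both sides. The resonance is then a wall, however large $g$ is.

Two steps remain, and both are carried out in the Supplemental Material. First, the slow channels could change $D$ until the wall gives way. We exclude this by constructing a closed region with inward drift on every face. Exponentiating the functions that define its faces, as in Ref. [13], gives a Lyapunov function. Second, the rate equation is only approximate, and its errors could accumulate over exponential times. We use the perturbed test function method [14] to turn the Lyapunov function into an operator inequality for the quantum dynamics.

The wall picture is consistent with the bosonic data of Ref. [6], although the theorem does not cover that simulation. The peaks reported there at $2|m|\approx0.13$, $0.39$ and $0.53$, for $(U,\delta,\Gamma,g)=(40,5,3,22)J$, correspond to $\omega/U\approx0.6$, $1.7$ and $2.4$. There is one in each window.

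*Conclusion*— Fluctuation-induced bistability is a property of the exact dynamics, with photon loss as the only dissipation in setting (a). Its phases are exponentially long-lived, persist to arbitrarily strong coupling, and can be arbitrarily numerous.

The result has limits. The tunneling must vanish as a power of $V$, and the clean hypercubic lattice without mixing is not covered. The constants $U_0$, $C_0$ and the exponents in Eq. (7) are not optimized. We also do not decide whether the motion inside a phase settles to a fixed point. The case of fixed $J$ with $V\to\infty$ remains open.

## Supplemental Material

Throughout, $C$ denotes a constant independent of $V$, $J$ and $\epsilon$.

### Derivation of the transition rates

Let $\mathcal L_0$ be the generator of Eq. (1) at $J=\epsilon=0$. Put $g_0=g/\sqrt V$, $\chi=g_0/(\delta-i\kappa)$, $\nu=\kappa-i\delta$, and $W(\xi)=\exp(\xi a^\dagger-\xi^*a)$. We use

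$$[a+a^\dagger,W]=2\operatorname{Re}(\xi)W,\qquad\dot W=\tfrac12\{\dot\xi a^\dagger-\dot\xi^*a,W\}.$$

Photon loss acts on the normally ordered exponential by $\xi\to\xi e^{-\kappa t}$. For a matter operator $X$ that maps $(\Theta,D)$ to $(\Theta+\Delta,D+q)$, these relations give

$$\begin{gathered}e^{t\mathcal L_0^\dagger}[X\otimes W(\xi)]=c_t\,X\otimes W(\xi_t),\\ \dot\xi_t=-\nu\xi_t-ig_0\Delta,\qquad\dot c_t/c_t=iqU-\kappa|\xi_t|^2-ig_0(2\Theta+\Delta)\operatorname{Re}\xi_t.\end{gathered} \tag{S1}$$

Let $|\xi|\le C/\sqrt V$ and let $\Delta$ be bounded. Since $\xi_t\to\chi^*\Delta$ at rate $\kappa$,

$$|c_t|\le Ce^{-t/(CV)}\qquad(\Delta\ne0). \tag{S2}$$

For $\Delta=0$, the factor $e^{-iqUt}c_t$ converges at rate $\kappa$ to the coherent-state expectation $\langle\chi\Theta|W(\xi)|\chi\Theta\rangle$. Also $\|(W(\xi_t)-1)\psi\|\le2|\xi_t|\,\|(1+a^\dagger a)^{1/2}\psi\|$. Hence

$$\big\|[e^{-iqUt}c_tW(\xi_t)-\langle\chi\Theta|W(\xi)|\chi\Theta\rangle]\psi\big\|\le Ce^{-\kappa t}\|(1+a^\dagger a/V)^{1/2}\psi\|. \tag{S3}$$

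For a hop $x\to x'$, take $\Delta=\pm2$ and $\xi_0=0$, and define

$$R_{xx'}=2M_{xx'}\operatorname{Re}I,\qquad I=\int_0^\infty c_t\,\langle\chi\Theta|W(\xi_t)|\chi\Theta\rangle\,dt. \tag{S4}$$

By Eq. (S1), the integrand has logarithmic derivative $i(qU-2\delta|\chi|^2\Theta\Delta)-ig_0\Delta\xi_t$. Put $E=qU-\delta|\chi|^2(2\Theta\Delta+\Delta^2)$ and $f=4g_0^2/\nu^2$. Then

$$I=\int_0^\infty e^{(iE-\gamma_0)t+f(1-e^{-\nu t})}dt=\frac{e^f}{\gamma_0-iE}-\frac f{\nu-iE}+O(V^{-2}).$$

This is the complex conjugate of the integral in Ref. [6]. Since $\gamma_0=\operatorname{Re}(f\nu)$ and $E$ is bounded,

$$(E^2+\gamma_0^2)\operatorname{Re}I=\operatorname{Re}\Big[f\Big(\nu+iE-\frac{E^2}{\nu-iE}\Big)\Big]+O(V^{-2})=\frac{4g_0^2\kappa}{(E+\delta)^2+\kappa^2}+O(V^{-2}).$$

This proves Eq. (8) uniformly, including at $E=0$.

### Construction of the trapping regions

#### Drift condition

Let $\mathcal GZ(x)=\sum_{x'}R_{xx'}[Z(x')-Z(x)]$. We use at most eight functions $Z_i$ that change by $O(1)$ in a hop, with $Z_i/V$ converging uniformly to continuous functions of the densities. We set $\Lambda=\max_iZ_i/V$.

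Face $i$ is the set where $Z_i=\Lambda=0$. We call it *inward* if, in a fixed neighborhood of it and for large $V$,

$$\mathcal GZ_i\le-1/C,\qquad\sum_{x'}R_{xx'}|Z_i(x')-Z_i(x)|\le C.$$

Suppose that all faces are inward. Then there are $b,\vartheta,\gamma>0$ such that $\Phi=\sum_ie^{\vartheta Z_i}$ satisfies

$$\mathcal G\Phi\le-\gamma\Phi+CV^2\quad\text{on }\mathcal B(b). \tag{S5}$$

Indeed, for small $b$, every point of $\mathcal B(b)$ with $Z_i\ge0$ is near face $i$. There $\mathcal Ge^{\vartheta Z_i}\le(-\vartheta/C+C\vartheta^2)e^{\vartheta Z_i}$. A term with $Z_i<0$ is at most 1 and contributes at most $CV^2$, by Eq. (8).

On every face below, each product of a rate and an increment has a bounded continuous limit, up to an error $O(\lambda)$ in setting (a). By compactness, it suffices to check that the limiting drift is strictly negative.

#### Bond statistics

Let $\alpha_n$ and $\beta_n$ be the fractions of even and odd sites holding $n$ particles. If the two ends of a bond are independent, then up to a common constant

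$$F_q=\sum_{n+1-n'=q}\ell^+_n\ell^-_{n'}\,\alpha_n\beta_{n'},\qquad B_q=\sum_{n+1-n'=q}\ell^-_{n+1}\ell^+_{n'-1}\,\alpha_{n+1}\beta_{n'-1}. \tag{S6}$$

For fermions this assumes unpolarized sublattices.

In setting (a), the fraction of bonds joining two given local states differs from the product of their densities by at most $\lambda$, in every configuration. This is the expander mixing lemma [15]. It follows by splitting the two indicator vectors into constant and zero-mean parts.

In setting (b), a cell is a union of polynomially many classes with fixed densities. Within a class the ends of a bond are independent. By Stirling's formula, the multinomial class sizes concentrate at the densities of maximal entropy. A class within $O(1/V)$ of an interior maximum exists, because the integer solutions of the constraints form a translate of a fixed lattice.

The maximum is the product measure of Eq. (10), and the convergence is uniform on compact sets of $(y,u)$. At fixed filling, $(y,u)\mapsto(m,D/V)$ is a diffeomorphism onto its image, and $y$ has the sign of $m$. At $y=0$, $D/V$ decreases with $u$.

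#### Criterion for a wall

Fix $u_*>0$. Let $F_q^\pm$ and $d^\pm$ be the values of $F_q$ and $D/V$ at $y=0$, $u=\pm u_*$. Define

$$S_p^\pm(v)=\pm\sum_{q\ne p}\frac{(q-p)F_q^\pm(1-e^{\mp qu_*})}{(q-v)^4}. \tag{S7}$$

We call a resonance $0\le p<K$ a *wall* if $pu_*<\phi_*$ and $S_p^\pm(p)>0$ for both signs.

For part (i), take $u_*=3\phi_*/4$. For $p=0,1$, every term in $S_p^\pm(p)$ is nonnegative and the term $q=-1$ is positive. Thus 0 and 1 are walls. Every $q\ge2$ has $qu_*>\phi_*$.

For part (ii), take $u_*$ small. Let $w_q=w_{-q}$ be the value of $F_q$ at $y=u=0$. Then

$$S_p^\pm(p)=u_*\sum_{l\ge1}\frac{(p+l)w_{p+l}-(p-l)w_{p-l}}{l^3}+O(u_*^2).$$

Put $\zeta=\bar n/(1+\bar n)$. As $K\to\infty$, for $q\ge0$,

$$w_q\to\text{const}\times\zeta^q\sum_{n\ge1}n(n+q)\zeta^{2n}.$$

The sum increases strictly with $q$, and $(q+1)\zeta\ge q$ for $q\le\bar n$. For large $K$, therefore, $qw_q$ increases strictly on $0\le q\le\lfloor\bar n\rfloor+1$. If $p\le\lfloor\bar n/2\rfloor+1$, all terms with $l<p$ are positive. The terms with $l\ge p$ are nonnegative and not all zero. Hence $p=0,\dots,\lfloor\bar n/2\rfloor+1$ are walls.

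#### Faces for the imbalance

Set $Z_1=Vm_--\Theta$ and $Z_2=\Theta-Vm_+$. Between consecutive walls $p$ and $p+1$, choose

$$Gm_-=pU+\Omega,\qquad Gm_+=(p+1)U-\Omega.$$

For the *outer region* of part (i), choose $Gm_-=U+\Omega$ and $m_+=m_0$. The constant $m_0$ is fixed first and is small, and $U_0$ and $C_0$ are then taken large. All regions have $0<m\le m_0$. The faces of the next subsection ensure $y=O(m_0)$ and $|u|\le u_*+O(m_0)$.

At $\omega=pU\pm\Omega$ next to a wall, $\phi(E_p)=\mp\phi_*$. Equation (10) then bounds $\pm j_p$ below by a positive constant independent of $U$. All other currents are $O(U^{-4})$, so these faces are inward.

On the outer face $m=m_0$, we have

$$\omega^4\sum_qj_q=\sum_q(F_q-B_q)+O\big(1/(C_0m_0)\big).$$

With $X_{nn'}=\alpha_n\beta_{n'}-\alpha_{n'}\beta_n$, Eq. (S6) gives

$$\sum_q(F_q-B_q)=\sum_{n>n'}X_{nn'}\big(\ell^+_n\ell^-_{n'}-\ell^-_n\ell^+_{n'}\big). \tag{S8}$$

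In setting (b), $y>0$ implies $X_{nn'}>0$ for $n>n'$. The bracket is nonpositive because $\ell^+_n/\ell^-_n$ decreases with $n$, and it is negative for $(n,n')=(K,0)$. The face is therefore inward for large $C_0$. Setting (a) is treated below.

#### Faces for the interaction energy

We tilt these faces so that the fast channel at a wall runs parallel to them. Let $\tilde D=D-\sum h(\omega)$, where the sum runs over the steps of size 2 leading from the smallest nonnegative imbalance to $\Theta$. The offset $\omega$ is evaluated at the midpoint of each step. Set

$$Z_3=Vd^+-\tilde D,\qquad Z_4=\tilde D-Vd^-.$$

Choose $\eta<1/8$, before fixing $m_0$, such that $S_p^\pm(v)>0$ for $|v-p|\le2\eta$ at each wall used. The slope $h$ is defined as follows:

- It equals $p$ for $|\omega-pU|\le\eta U$ and falls linearly to zero at distance $2\eta U$.
- In the outer region, near each resonance $2\le q<K$, it equals $\max\{0,\,q-A(E_q^2+\gamma_0^2)\}$ with a large constant $A$.
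- It vanishes elsewhere.

Since $0\le h\le K$, we have $\tilde D/V=D/V+O(m_0)$. The two faces thus have $u=\pm u_*+O(m_0)$, and we must show

$$\pm\sum_q(q-h)j_q>0. \tag{S9}$$

*Near a wall.* For $|\omega-pU|\le2\eta U$, substitute $h=p$. Channel $p$ drops out, and the left side is $U^{-4}[S_p^\pm(\omega/U)+O(m_0+\Omega/U)]>0$.

*Away from the walls.* At distance at least $\eta U$ from the walls, substitute $h=0$. Each channel $q\ne0$ either has $\phi(E_q)=O(\Omega/U)$, or is a channel $q\ge2$ of the outer region, for which $qu_*>\phi_*$. In both cases Eq. (10) shows that $qj_q$ has the sign of $u$.

*In between.* Equation (S9) is affine in $h$ and holds there for both $h=0$ and $h=p$. It therefore holds for the interpolated slope.

*Across a resonance $q\ge2$ of the outer region.* Where $h>0$, the increment $q-h=A(E_q^2+\gamma_0^2)$ cancels the singular denominator in Eq. (8), for forward and backward hops alike. The contribution of channel $q$ converges to

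$$\frac{AF_q\,[1-e^{y-qu+\phi(E_q)}]}{(E_q+\delta)^2+\kappa^2}.$$

It has the sign of $u$ and magnitude at least $A/C$. The other channels are bounded independently of $A$, so Eq. (S9) holds for large $A$.

This establishes Eq. (S5) in setting (b).

#### Additional faces without mixing

In setting (a) there is one more variable, $s=\alpha_1-\beta_1$. We confine it to $|s|\lesssim s_0$, where $s_0=m_0$ for spins and fermions and $s_0=4m_0/(3\bar n)$ for bosons. For $K=2$, positive densities with $m=s=0$ are exactly those of a product measure with $y=0$. The preceding checks used only the values at $y=0$, up to errors $O(m_0)$, except on the outer face. It remains to treat that face and the new ones.

With $\varrho=(\alpha_1+\beta_1)/2$, direct substitution gives

$$X_{01}=-m\varrho-s(1-\bar n/2),\quad X_{12}=-m\varrho+s\bar n/2,\quad X_{02}=-m(1-\varrho)+s(1-\bar n)/2.$$

Channel 0 consists of the hops $(0,1)\to(1,0)$ and $(1,2)\to(2,1)$, with net currents $j'$ and $j''$. They change $Vs/2$ by $+2$ and $-2$, and channels $\pm1$ leave it unchanged. For $\omega\gg\Omega$ the two relevant drifts are:

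| | $\sum_q(F_q-B_q)$ | $(j'-j'')/r(\omega)$, up to $O(\Omega/\omega)$ |
|---|---|---|
| Spins | $-m(1+\varrho)+s(\bar n-1)/2$ | $-s$ |
| Fermions | $-4m$ | $-2s$ |
| Bosons | $-m(2+3\varrho)+3\bar ns/2$ | $3m\varrho-s(1+3\bar n/2)$ |

The first drift is negative at $m=m_0$, $|s|\le s_0$, so the outer face is inward. The second has the sign of $-s$ at $s=\pm s_0$, $0\le m\le m_0$. For bosons this requires $9\bar n\varrho<4+6\bar n$, which follows from $\varrho\le1$ and $\bar n\varrho\le\bar n(2-\bar n)\le1$.

To include small $\omega$, set

$$Z_{5,6}=V(\pm s-s_0)/2-2\sum\tilde h(\omega),$$

with the same sum over steps as before. Here $\tilde h=1$ for $\omega\le\eta'U$, and $\tilde h$ falls linearly to zero at $2\eta'U$. This shifts the faces by only $O(1/C_0)$. For $\omega\ge\eta'U$ and $\tilde h=0$, the table gives inward drift.

For $\omega\le2\eta'U$ and $\tilde h=1$, the drifts of $Z_5$ and $Z_6$ are $-4j''+O(U^{-4})$ and $-4j'+O(U^{-4})$. In this range $m=O(1/C_0)$, so $X_{12}\ge s_0/C$ on the first face and $X_{01}\ge s_0/C$ on the second. Since $r(-\omega)\ge r(\omega)$, the relevant current is at least $s_0r(\omega)/C$. For large $U$ we have $r(\omega)\ge(3\eta'U)^{-4}$, so this current dominates if $\eta'$ is small. We fix $\eta'$ after $m_0$ and before $U_0$. Linear interpolation covers intermediate $\tilde h$.

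Fermions also have the polarization $s'=\alpha_\uparrow-\alpha_\downarrow=\beta_\downarrow-\beta_\uparrow$. Every hop in channel 0 moves an unpaired spin between the sublattices and contributes a negative multiple of $s'$ to the drift of $s'$. Pair formation contributes in proportion to $-(\alpha_\uparrow\beta_\downarrow-\alpha_\downarrow\beta_\uparrow)=-\varrho s'$. Pair breaking contributes nothing. The faces $s'=\pm s_0'$ are thus inward for any small $s_0'$. We take it small enough to preserve the earlier inequalities.

All inequalities are strict on compact sets, and all rates are bounded there. They survive the error $O(\lambda)$ for small $\lambda$, which establishes Eq. (S5) in setting (a).

The claim about the DSRE follows at once. For that process stopped on leaving $\mathcal B(b)$, Eq. (S5) gives $\langle\Phi\rangle_t\le8e^{\vartheta bV/2}+CV^2J^2t$. Leaving requires $\Phi>e^{\vartheta bV}$, so Markov's inequality bounds the exit probability.

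### From the rate equation to the Lindblad equation

#### Corrected Lyapunov operator

Regard $\Phi$ as the operator $\sum_x\Phi(x)P_x$. Let $\Pi$ project onto the cells with $\Phi\le e^{\vartheta bV}$. These cells include $\mathcal B(b/2)$ and lie in $\mathcal B(b)$.

We first replace $T$ by $\tilde T=\Pi T\Pi$ and work on the range of $\Pi$. The deleted hops all increase $\Phi$, so the restricted generator $\tilde{\mathcal G}$ still satisfies Eq. (S5). The restricted adjoint Lindbladian is

$$\tilde{\mathcal L}^\dagger=\mathcal A+J\mathcal T,\qquad\mathcal A=\mathcal L_0^\dagger+\epsilon\mathcal M^\dagger,\qquad\mathcal TX=i[\tilde T,X].$$

The two parts of $\mathcal A$ commute, and $\mathcal A\Phi=0$.

The correctors below are sums and integrals of terms $X\otimes W(\xi)$, with $|\xi|\le C/\sqrt V$ and a definite shift of $\Theta$. Their *size* is the corresponding integral of $\|\Phi^{-1/2}X\Phi^{-1/2}\|$. A Hermitian operator of size $\sigma$ lies between $-\sigma\Phi$ and $\sigma\Phi$. We use three facts.

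- The map $\mathcal T$ multiplies the size by at most $CV$, since a hop changes $\Phi$ by a bounded factor.
- The map $e^{t\mathcal A}$ does not increase the size. The phase in Eq. (S1) multiplies $X$ by unitary functions of $\Theta$ and $D$. The map $e^{\epsilon t\mathcal M^\dagger}$ is a contraction that commutes with multiplication by functions of the cell.
- On terms that change $\Theta$, the map $\mathcal R=\int_0^\infty e^{t\mathcal A}dt$ multiplies the size by at most $CV$, by Eq. (S2). On these terms $\mathcal{AR}=-1$.

With $\tau=V^{k+4}/\epsilon$, define

$$\Phi_1=\mathcal{RT}\Phi,\quad Y=\mathcal T\Phi_1,\quad\Phi_2=\int_0^\tau\Big(1-\frac t\tau\Big)e^{t\mathcal A}Y\,dt,\quad\Phi_3=\mathcal{RT}\Phi_2.$$

An odd number of hops always changes $\Theta$, so $\Phi_1$ and $\Phi_3$ are well defined. The four sizes are at most $CV^2$, $CV^3$, $CV^3\tau$ and $CV^5\tau$. For $\Psi_0=\Phi+J\Phi_1+J^2\Phi_2+J^3\Phi_3$, Eq. (7) gives $\Phi/2\le\Psi_0\le2\Phi$. Integration by parts in $\Phi_2$ gives the exact identity

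$$\tilde{\mathcal L}^\dagger\Psi_0=\frac{J^2}\tau\int_0^\tau e^{t\mathcal A}Y\,dt+J^4\mathcal T\Phi_3. \tag{S10}$$

The last term has size at most $CJ^4V^6\tau\le CJ^2/V$.

#### Evaluation of the time average

We simplify the average in Eq. (S10) in four steps.

1. Set $\epsilon=0$ inside $\Phi_1$. Since $\|e^{\epsilon t\mathcal M^\dagger}-1\|\le\epsilon tV^k$, Eq. (S2) bounds the change in $Y$ by $C\epsilon V^{k+4}$.

2. Drop the terms of $Y$ that change $\Theta$. By Eq. (S2), their average has size at most $CV^4/\tau$.

3. Replace each remaining cavity factor by its coherent-state expectation. By Eq. (S3), the error is bounded as a quadratic form by $CV^3\tau^{-1}\Phi(1+a^\dagger a/V)$. What remains is the average of a matter operator $Y_0$ evolving under $iU[D,\cdot]+\epsilon\mathcal M^\dagger$.

4. Replace this average by $\mathcal E(Y_0)$, with an error of size at most $CV^{k+3}/(\epsilon\tau)$. In setting (b) this follows from Eq. (5). In setting (a), $Y_0$ connects Fock states at most two hops apart. Each row and column has $O(V^2)$ entries, each of weighted size $O(V^3)$. By Eq. (4), every off-diagonal entry rotates at a frequency of at least $\epsilon V^{-5}$. Summing the averaged entries gives $CV^{10}/(\epsilon\tau)$, as required for $k=7$.

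Now $\mathcal T\Phi=i\sum_{x,x'}[\Phi(x)-\Phi(x')]P_{x'}\tilde TP_x$ and $Y=i\tilde T\Phi_1+\text{H.c.}$ Equation (S4) therefore gives $\mathcal E(Y_0)=\tilde{\mathcal G}\Phi$. All four error coefficients are $O(1/V)$, so for some constant $C_1$,

$$\tilde{\mathcal L}^\dagger\Psi_0\le J^2\Big[\tilde{\mathcal G}\Phi+\frac{C_1}V\Phi\Big(1+\frac{a^\dagger a}V\Big)\Big]. \tag{S11}$$

Photon loss absorbs the unbounded term. Since $g_0^2\Theta^2\le CV$ and $JV\to0$,

$$\tilde{\mathcal L}^\dagger(\Phi a^\dagger a)=\Phi\big[-\Gamma a^\dagger a+ig_0\Theta(a^\dagger-a)\big]+J(\mathcal T\Phi)a^\dagger a\le\Phi\Big[-\frac\Gamma2a^\dagger a+CV\Big].$$

Put $\Psi=\Psi_0+4C_1J^2\Phi a^\dagger a/(\Gamma V^2)$. Combining the last inequality with Eqs. (S5) and (S11) gives, for large $V$,

$$\tilde{\mathcal L}^\dagger\Psi\le J^2\big(-\gamma\Psi/4+CV^2\big). \tag{S12}$$

#### Lifetime and attraction

For the allowed initial states, Eq. (S12) implies that the restricted evolution $\tilde\rho_t$ obeys

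$$\operatorname{Tr}(\Phi\tilde\rho_t)\le Ce^{\vartheta bV/2-\gamma J^2t/4}+CV^2. \tag{S13}$$

Let $\Pi_\partial$ project onto the cells from which one hop can leave the range of $\Pi$. On these cells $\Phi\ge e^{\vartheta bV}/C$. Hence $\operatorname{Tr}(\Pi_\partial\tilde\rho_t)\le Ce^{-\vartheta bV/2}$ at all times.

We have $(T-\tilde T)\Pi=(1-\Pi)T\Pi_\partial$ and $\|\Pi_\partial\tilde\rho_t\|_1\le[\operatorname{Tr}\Pi_\partial\tilde\rho_t]^{1/2}$. Duhamel's formula then compares $\tilde\rho_t$ with the solution $\rho_t$ of Eq. (1):

$$\|\rho_t-\tilde\rho_t\|_1\le CJVt\,e^{-\vartheta bV/4}. \tag{S14}$$

For small $c$, this proves the first line of Eq. (6). For $t\ge V/(cJ^2)$, Eq. (S13) and Markov's inequality bound the weight of $\tilde\rho_t$ outside $\mathcal B(b/4)$ by $CV^2e^{-\vartheta bV/4}$. Together with Eq. (S14), this proves the second line. Every region constructed above is thus a phase, which proves the theorem. ∎

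## References

[1] H. Ritsch, P. Domokos, F. Brennecke, and T. Esslinger, Rev. Mod. Phys. **85**, 553 (2013).

[2] F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. **70**, 1 (2021).

[3] A. V. Bezvershenko, C.-M. Halati, A. Sheikhan, C. Kollath, and A. Rosch, Phys. Rev. Lett. **127**, 173606 (2021).

[4] L. Tolle, A. Sheikhan, T. Giamarchi, C. Kollath, and C.-M. Halati, Phys. Rev. Lett. **134**, 133602 (2025).

[5] L. Tolle, A. Sheikhan, T. Giamarchi, C. Kollath, and C.-M. Halati, Phys. Rev. Research **8**, 023041 (2026).

[6] L. Tolle, S. B. Jäger, A. Sheikhan, C. Kollath, and C.-M. Halati, arXiv:2607.21296.

[7] J. Sueiro and M. Schirò, arXiv:2609.20434.

[8] D. D. Noachtar and A. A. Clerk, arXiv:2606.07736.

[9] A. W. Marcus, D. A. Spielman, and N. Srivastava, Ann. Math. **182**, 307 (2015).

[10] E. Fiorelli, P. Rotondo, F. Carollo, M. Marcuzzi, and I. Lesanovsky, arXiv:1904.13181.

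[11] B. P. Marsh *et al.*, Phys. Rev. X **11**, 021048 (2021).

[12] F. Lange, Z. Lenarčič, and A. Rosch, Phys. Rev. B **97**, 165138 (2018).

[13] B. Hajek, Adv. Appl. Probab. **14**, 502 (1982).

[14] G. C. Papanicolaou, D. W. Stroock, and S. R. S. Varadhan, "Martingale approach to some limit theorems," in *Papers from the Duke Turbulence Conference* (Duke University, 1977).

[15] N. Alon and F. R. K. Chung, Discrete Math. **72**, 15 (1988).
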